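\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The least odd power that is a sum of squares}
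\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{exponent} of a nonnegative form is the least odd $k$ for which its $k$-th power is a sum of squares. On any smooth real projective curve we determine the exponent of every nonnegative section of every degree, up to a factor that depends only on the curve. It is governed by a parity and by the \emph{height} of the section, the total distance from its zeros to the real locus. In particular, every nonnegative section of large enough height is itself a sum of squares. In genus one the answer is exact: membership in the cone of sums of squares is a linear inequality in the distances of the zeros from the real locus. We deduce that every odd number is the exponent of a ternary sextic, as Blekherman, Kozhasov and Reznick expected. The same holds in each degree and number of variables in which some nonnegative form is not a sum of squares.
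\end{abstract}

\maketitle

\section{Introduction}

A nonnegative form $P$ need not be a sum of squares, but very often some odd power of it is. We call the least odd $k\geq 1$ such that $P^k$ is a sum of squares the \emph{exponent} of $P$ and denote it by $k(P)$. Forms with $k(P)=\infty$ were named \emph{stubborn} by Blekherman, Kozhasov and Reznick \cite{BKR}. Earlier work has concentrated on deciding whether the exponent is finite. This paper is about its value, which is the size of the resulting certificate of nonnegativity. We find that on a smooth curve it can be read off from the position of the complex zeros of $P$. We first recall what is known.

Let $P_{n,d}$ and $\Sigma_{n,d}$ be the cones of nonnegative forms and of sums of squares of even degree $d$ in $n$ variables. By Hilbert's theorem \cite{Hil} they differ exactly when $n\geq 3$, $d\geq 6$ or $n\geq 4$, $d\geq 4$. Stengle \cite{Ste} gave the first stubborn form, and Scheiderer \cite{Sch12} proved that strictly positive forms are never stubborn. In \cite{BKR} it is shown that extremal ternary sextics outside $\Sigma_{3,6}$ are stubborn. Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn \cite{Stub} then classified the stubborn ternary sextics, and found that their stubbornness always comes from a cubic curve. They also proved that on a projectively normal curve with real points a nonnegative form is stubborn exactly when it has only real zeros and is not a square. Such forms correspond to positive $2$-torsion points of the Jacobian, studied in \cite{KS,BBS,KZ}. The finiteness of $k(P)$ in \cite{Stub} comes from \cite{Sch12}, and the argument gives no estimate.

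Throughout, $X$ is a smooth, geometrically irreducible, real projective curve of genus $g$ with $X(\R)\neq\emptyset$. We view it as a Riemann surface with an antiholomorphic involution $\sigma$. We fix a $\sigma$-invariant conformal metric and put $\rho(z)=\dist(z,X(\R))$. Let $L$ be a real line bundle on $X$, and let $P\neq 0$ be a real section of $L^2$ that is nonnegative on $X(\R)$. We call $P$ simply a \emph{nonnegative section}. It is a \emph{sum of squares} if $P=\sum s_i^2$ with real sections $s_i$ of $L$. For a projectively normal curve and $L=\cO_X(d/2)$ these are the usual notions for forms of degree $d$. Real zeros of $P$ have even order, so
\begin{align}\label{eq:div}
\dv P\ =\ D+\sigma D,\qquad D\ =\ z_1+\dots+z_m,\qquad m=\deg L.
\end{align}
The \emph{height} of $P$ is the number
\[
h(P)\ =\ \rho(z_1)+\dots+\rho(z_m).
\]
It does not depend on the choice of $D$, and $h(P^k)=k\,h(P)$.

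Sections of small height have a second invariant. Write $X_r=\{z:\rho(z)>r\}$, and fix $\delta>0$ so small that $\{\rho\leq 2\delta\}$ is a tubular neighborhood of $X(\R)$. If $h(P)<\delta$, then $P$ has no zeros in $X_\delta$. We then call $P$ \emph{even} if over $X_\delta$ it is the square of a $\sigma$-invariant holomorphic section of $L$, and \emph{odd} otherwise. Odd powers of $P$ have such a square root exactly when $P$ does. Our main result is the following.

\begin{theorem}\label{thm:main}
There are constants $c\in(0,\delta)$, $C>0$ and an odd integer $k_0$, depending only on $X$, its metric and $\delta$, such that the following holds for every real line bundle $L$ and every nonnegative section $P$ of $L^2$.
\begin{enumerate}
\item If $h(P)\geq C$, then $P$ is a sum of squares.
\item If $h(P)<c$ and $P$ is odd, then $P$ is not a sum of squares.
\item If $h(P)<c$ and $P$ is even, then $P^{k_0}$ is a sum of squares.
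\end{enumerate}
\end{theorem}

The constants do not depend on the degree. In (1), for instance, all zeros of $P$ may lie arbitrarily close to $X(\R)$, provided there are enough of them. Applying the theorem to the odd powers of $P$ gives the exponent up to a constant factor.

\begin{corollary}\label{cor:main}
If $h(P)<c$ and $P$ is odd, then
\[
\frac{c}{h(P)}\ \leq\ k(P)\ \leq\ \frac{C}{h(P)}+2,
\]
with $k(P)=\infty$ when $h(P)=0$. All other nonnegative sections have $k(P)\leq\max(k_0,\,C/c+2)$.
\end{corollary}

A section of height zero is even exactly when it is a square (see Subsection \ref{sub:even}). Thus the corollary contains the description of stubborn forms on projectively normal curves from \cite{Stub}.

In genus one we obtain an exact answer. Write $X=\C/\Lambda$ with $\sigma(z)=\bar z$, scale $z$ so that $\Lambda\cap i\R=2\pi i\Z$, and use the Euclidean metric. Then $X(\R)$ is given by $\im z\in\pi\Z$. The zeros of $P$ can be written as
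\[
x_j\pm i\theta_j,\qquad x_j\in X(\R),\quad 0\leq\theta_j\leq\pi/2,\quad j=1,\dots,m,
\]
and $h(P)=\sum\theta_j$. In this setting we call $P$ \emph{even} if $\cO(x_1+\dots+x_m)\cong L$ and \emph{odd} otherwise, whatever its height. If some $\theta_j$ equals $\pi/2$, there are two choices of $x_j$, and either may be used.

\begin{theorem}\label{thm:elliptic}
Let $P$ be a nonnegative section on a curve of genus one.
\begin{enumerate}
\item If $P$ is odd, it is a sum of squares if and only if $h(P)\geq\pi$. Its exponent is the least odd integer $k$ with $k\,h(P)\geq\pi$.
\item If $P$ is even, it is a sum of squares if and only if $2\theta_j\leq h(P)$ for all $j$. Otherwise its exponent is $3$.
\end{enumerate}
\end{theorem}

Comparison with Corollary \ref{cor:main} shows that the two notions of parity agree when the height is small. Theorem \ref{thm:elliptic} also gives a closed formula for the stability constant that Scheiderer attached to an affine curve of genus one in \cite{Sch11}; see Corollary \ref{cor:stability}.

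We return to forms in $n$ variables. As in \cite{BKR}, let $\Sigma_{n,d}(k)$ be the set of $P\in P_{n,d}$ with $k(P)\leq k$. It was observed there that the chain $\Sigma_{3,6}(1)\subseteq\Sigma_{3,6}(3)\subseteq\cdots$ has infinitely many strict inclusions, and the authors expected all of them to be strict. In Section \ref{sec:forms} we lift Theorem \ref{thm:elliptic} from the curve to the ambient space and confirm this.

\begin{theorem}\label{thm:strict}
If $P_{n,d}\neq\Sigma_{n,d}$, then $\Sigma_{n,d}(k)\subsetneq\Sigma_{n,d}(k+2)$ for every odd $k\geq1$. For ternary sextics and for quaternary quartics, the forms of any given odd exponent contain a nonempty open set.
\end{theorem}

\section{Preliminaries}

We collect the standard facts that are used below.

\subsection{Interior sums of squares}\label{sub:interior}

Let $\mu:\Sym^2V\to W$ be a linear map of finite-dimensional real vector spaces, written as a product. A sum of squares $w\in W$ is \emph{interior} if it is an interior point of the cone of sums of squares in $W$. This happens exactly when $\mu$ is onto and $w=\sum v_i^2$ with the $v_i$ spanning $V$. So being an interior sum of squares is an open condition when $V$ and $W$ vary in vector bundles and $\mu$, $w$ vary continuously.

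If $w=\sum v_i^2$ is not interior, it has a nonzero \emph{supporting functional}, that is, a linear form $\ell$ on $W$ that is nonnegative on squares and has $\ell(w)=0$. The bilinear form $\ell(vv')$ is then positive semidefinite and every $v_i$ lies in its kernel. The same remarks apply to Hermitian squares.

On $X$ the cone of sums of squares in $H^0(L^2)$ is closed. If $P=\sum s_i^2$ vanishes to order $2j$ at a real point, then each $s_i$ vanishes there to order at least $j$.

We use two classical theorems. By Mumford's theorem \cite[Thm.~6]{Mum}, the multiplication map $H^0(B)\otimes H^0(B')\to H^0(B\otimes B')$ is onto for line bundles $B,B'$ on $X$ of degree at least $2g+1$. By Schm\"udgen's theorem \cite{Schm}, if $U$ is an affine real variety with $U(\R)$ compact, then every element of $\R[U]$ that is strictly positive on $U(\R)$ is a sum of squares in $\R[U]$.

\subsection{Conjugate line bundles}\label{sub:conj}

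For a complex line bundle $B$ on $X$ put $B^\sigma=\sigma^*\overline B$. A section $u$ of $B$ gives a section $u^\sigma$ of $B^\sigma$. The bundle $B\otimes B^\sigma$ is real, and its fibers at real points are oriented by the condition $uu^\sigma\geq0$. Let $H$ be a real section of $B\otimes B^\sigma$. We call the pair $(B,H)$ \emph{full} if $\deg B\geq 2g+1$ and $H=\sum u_iu_i^\sigma$ with the $u_i$ spanning $H^0(B)$. By Mumford's theorem this says that $H$ is an interior sum of Hermitian squares. Hence fullness is open in continuous families.

Let $\cT$ be the set of line bundles $N$ of degree zero for which $N\otimes N^\sigma$ has a nowhere vanishing real section $e$ that is positive on $X(\R)$. This section is unique up to a positive scalar. The condition $N\otimes N^\sigma\cong\cO$ is closed in the Jacobian, and the relative signs of a real generator on the components of $X(\R)$ are locally constant in $N$. Therefore $\cT$ is compact. For an effective divisor $A$ we also regard $e$ as a section of $N(A)\otimes N(A)^\sigma$.

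Given $P$ and $D$ as in \eqref{eq:div}, put $N=L(-D)$ and let $a\in H^0(L\otimes N^{-1})$ have divisor $D$. Then $N\in\cT$, and with a suitable scaling of $e$,
\begin{align}\label{eq:factor}
P\ =\ a\,a^\sigma e.
\end{align}

\subsection{Green's function}

Let $\cG(p,z)$ be the Green function of the Laplacian on $X$, normalized so that $\cG(p,z)-\log|t(p)-t(z)|$ is smooth in any holomorphic coordinate $t$. It is symmetric and $\cG(\sigma p,\sigma z)=\cG(p,z)$. If $b\neq0$ is a meromorphic section of a line bundle with a flat Hermitian metric, then
\begin{align}\label{eq:green}
\log|b|\ =\ \textrm{const}+\sum_z\ord_z(b)\,\cG(\cdot,z).
\end{align}
A line bundle $N$ of degree zero has a flat metric, unique up to a scalar, so $N^{-1}\otimes N^\sigma$ has a canonical one. In the situation of \eqref{eq:factor}, the quotient $a/a^\sigma$ is a meromorphic section of this bundle, and
\begin{align}\label{eq:gamma}
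\log|a/a^\sigma|\ =\ \sum_{j=1}^m\gamma_{z_j},\qquad\textrm{where}\quad\gamma_z=\cG(\cdot,z)-\cG(\cdot,\sigma z).
\end{align}
There is no constant term because both sides change sign under $\sigma$.

\section{Curves of arbitrary genus}

In this section we prove the three parts of Theorem \ref{thm:main} in turn. For $g=0$ every nonnegative section is a sum of two squares, so in the proofs of (1) and (3) we may assume $g\geq1$.

\subsection{Sections of large height}

The plan is as follows. If $h(P)$ is large, then for a good choice of $D$ the quotient $a/a^\sigma$ is very small at many points. Smallness at a fixed finite set of points lets us express $P$ through a rank two bundle of \emph{bounded} degree, close to a split one. The split case is handled by the next lemma.

\begin{lemma}\label{lem:full}
For every nonreal $p\in X$ there is $n$ such that $(N(2np),e)$ is full for all $N\in\cT$.
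\end{lemma}

\begin{proof}
Put $\Delta=p+\sigma p$ and $U=X\setminus\{p,\sigma p\}$. This is an affine real curve with compact real locus. Fix $N\in\cT$ and write $V_j=H^0(N(j\Delta))$.

\emph{Step 1.} Let $g+1\leq j\leq n$, and suppose that $e=\sum w_iw_i^\sigma$ with $w_i\in V_n$ whose span contains $V_j$. We claim that $(N(n\Delta),e)$ is full. Let $\ell$ be a supporting functional at $e$, and let $K\supseteq V_j$ be the kernel of the Hermitian form $\ell(uv^\sigma)$ on $V_n$. By Mumford's theorem $\ell$ vanishes on $H^0(N\otimes N^\sigma((j+n)\Delta))$. If $j\leq n-2$, then $2(j+1)\leq j+n$, and so $V_{j+1}\subseteq K$. Repeating this we get $V_{n-1}\subseteq K$, and $\ell$ vanishes on $H^0(N\otimes N^\sigma((2n-1)\Delta))$. In local trivializations at $p$ and $\sigma p$ we therefore have
\[
\ell(uu^\sigma)\ =\ \re\big(\alpha\,u(p)\,\overline{u(\sigma p)}\big)
\]
for some $\alpha\in\C$. The two values of $u\in V_n$ can be prescribed freely, so semidefiniteness forces $\alpha=0$. Hence $\ell=0$.

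\emph{Step 2.} Let $u_1,\dots,u_r$ be a basis of $V_{g+1}$ and write $\sum u_iu_i^\sigma=fe$. The $u_i$ have no common zero on $U$, so $f\in\R[U]$ is strictly positive on $X(\R)$. Let $\cC$ be the cone of all $q\in\R[U]$ such that $qe$ is a sum of Hermitian squares of sections of $N$ over $U$. It contains $f$ and is stable under multiplication by sums of squares.

Since $U$ is affine, we can write $e=\sum v_iu_i^\sigma$ with $v_i=\sum_jc_{ij}u_j$ and $c_{ij}\in\C[U]$. Then
\[
\sum(u_i+v_i)(u_i+v_i)^\sigma\ =\ (f+2)e+\sum v_iv_i^\sigma.
\]
By Lagrange's identity, $(\sum c_{ij}c_{ij}^\sigma)fe-\sum v_iv_i^\sigma$ is a sum of Hermitian squares. Adding, we find that $1+\lambda f\in\cC$, where $\lambda=\frac12(1+\sum c_{ij}c_{ij}^\sigma)$ is positive on $X(\R)$.

We now use a device familiar from \cite{Sch03}. By the Stone--Weierstrass theorem there is $w\in\R[U]$ with $\lambda/(1+\lambda f)<w<1/f$ on $X(\R)$. For small $\varepsilon>0$, both bracketed factors in
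\[
1-\varepsilon f\ =\ \big[1-fw\big](1+\lambda f)+\big[w(1+\lambda f)-\lambda-\varepsilon\big]f
\]
are strictly positive on $X(\R)$. They are sums of squares by Schm\"udgen's theorem, so $1-\varepsilon f\in\cC$. Thus $e$ is a sum of Hermitian squares in which every $\sqrt\varepsilon\,u_i$ occurs. By Step 1, $(N(n\Delta),e)$ is full for some $n$.

\emph{Step 3.} Fullness of $(N(n\Delta),e)$ is open in $N$, and by Step 1 it persists when $n$ increases. As $\cT$ is compact, one value of $n$ works for all $N\in\cT$. Finally, $N(2np)=N'(n\Delta)$, where $N'=N(np-n\sigma p)$ lies in $\cT$ and has the same section $e$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $N_0\in\cT$, and let $A$ be a reduced effective divisor, disjoint from $\sigma A$, such that $(N_0(A),e)$ is full. Then there are $\varepsilon>0$ and a neighborhood of $N_0$ in $\cT$ with the following property. Any nonnegative section $P=aa^\sigma e$ as in \eqref{eq:factor}, of any degree, with $N$ in this neighborhood and $|a/a^\sigma|<\varepsilon$ on $A$, is a sum of squares.
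\end{proposition}

\begin{proof}
Take $N\in\cT$ and linear maps $t_q:N_q\to(N^\sigma)_q$ for $q\in A$. Let $\cE=\cE(N,t)$ be the subsheaf of $(N\oplus N^\sigma)(A+\sigma A)$ consisting of the pairs $(u,v)$ whose polar parts satisfy
\[
v+t_qu=0\ \textrm{ at }q,\qquad u+t_q^\sigma v=0\ \textrm{ at }\sigma q,\qquad q\in A.
\]
This is a vector bundle of rank two with the real structure $(u,v)\mapsto(v^\sigma,u^\sigma)$. It contains $N\oplus N^\sigma$, so $e$ is a real section of $\Sym^2\cE$.

For $(N,t)=(N_0,0)$ we have $\cE=B\oplus B^\sigma$ with $B=N_0(A)$. Then $H^1(\cE)=H^1(\Sym^2\cE)=0$, and $\Sym^2H^0(\cE)\to H^0(\Sym^2\cE)$ is onto by Mumford's theorem. Write $e=\sum u_ju_j^\sigma$ with the $u_j$ spanning $H^0(B)$. The sections $(u_j,u_j^\sigma)$ and $(iu_j,-iu_j^\sigma)$ span the real sections of $\cE$, and their squares add up to $4e$. So $e$ is an interior sum of squares. By the vanishing of $H^1$, the spaces $H^0(\cE)$ and $H^0(\Sym^2\cE)$ form vector bundles near $(N_0,0)$. Hence $e$ is a sum of squares of real sections of $\cE(N,t)$ for all $(N,t)$ near $(N_0,0)$.

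Now let $P$ be as in the statement. Put $b=a/a^\sigma$ and $t_q=b(q)$. For a local section $(u,v)$ of $\cE$, the section $au+a^\sigma v=a^\sigma(v+bu)$ has no pole at $q\in A$, and by symmetry it has none at $\sigma q$. So $(u,v)\mapsto au+a^\sigma v$ is a real morphism $\cE\to L$. Its symmetric square sends $e$ to $aa^\sigma e=P$, and it sends squares to squares.
\end{proof}

It remains to choose $D$.

\begin{lemma}\label{lem:signs}
Let $P_\nu$ be nonnegative sections with $h(P_\nu)\to\infty$. After passing to a subsequence, we can choose the factorizations \eqref{eq:factor} so that $|a_\nu/a_\nu^\sigma|\to0$ at every point of a set $\Omega\subset X$ of positive measure.
\end{lemma}

\begin{proof}
The gradient of $\log|t|$ is locally integrable, so $z\mapsto\cG(\cdot,z)$ is a $C^1$ map from $X$ to $L^1(X)$. Consequently, as $z$ approaches a real point $x$ from one side, $\gamma_z/\rho(z)$ converges in $L^1$ to twice a normal derivative of $\cG(\cdot,x)$ in the second variable. This limit is unbounded near $x$, so it is nonzero. The closure $\Gamma$ of $\{\gamma_z/\rho(z):z\notin X(\R)\}$ in $L^1(X)$ is therefore compact and does not contain $0$. Choose continuous linear functionals $\lambda_1,\dots,\lambda_r$ with $\max_i|\lambda_i|\geq1$ on $\Gamma$.

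For any $P$ there is an index $i$ with $\sum_j|\lambda_i(\gamma_{z_j})|\geq h(P)/r$. Replacing $z_j$ by $\sigma z_j$ changes the sign of $\gamma_{z_j}$, so we may choose $D$ with all $\lambda_i(\gamma_{z_j})\geq0$. Do this for each $P_\nu$, and put $\psi_\nu=h(P_\nu)^{-1}\sum_j\gamma_{z_j}$. The functions $\psi_\nu$ lie in the closed convex hull of $\Gamma$, which is compact, and $\max_i\lambda_i(\psi_\nu)\geq1/r$. So a subsequence converges in $L^1$ and almost everywhere to some $\psi\neq0$. Since $\psi\circ\sigma=-\psi$, the set $\{\psi<0\}$ has positive measure. By \eqref{eq:gamma}, $\log|a_\nu/a_\nu^\sigma|=h(P_\nu)\psi_\nu\to-\infty$ almost everywhere on this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that there are nonnegative sections $P_\nu$ with $h(P_\nu)\to\infty$, none of which is a sum of squares. Apply Lemma \ref{lem:signs}. By compactness we may also assume that $N_\nu\to N_0$ in $\cT$. The set $\Omega$ has a nonreal accumulation point $p$. Take $n$ from Lemma \ref{lem:full}, and let $A$ consist of $2n$ distinct points of $\Omega$ close to $p$. Then $A$ is disjoint from $\sigma A$, and $(N_0(A),e)$ is full because fullness is open. By Proposition \ref{prop:small}, $P_\nu$ is a sum of squares for large $\nu$, a contradiction.
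\end{proof}

\subsection{Odd sections of small height}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $P=\sum s_i^2$ be odd, with $h=h(P)<\delta/4$. We bound $h$ from below. All implied constants are independent of $L$, of $P$ and of the number of squares.

The rational functions $s_i^2/P$ have no real poles. On $X(\R)$ they are nonnegative and add up to $1$. So $\varphi=\log\sum|s_i^2/P|$ is continuous near $X(\R)$ and vanishes on it. Let $\cG_0(p,w)\geq0$ be the Green function of $X_0=X\setminus X(\R)$ with zero boundary values. Then $\varphi-\sum_w\cG_0(\cdot,w)$ is subharmonic on $X_0$, where $w$ runs over the nonreal zeros of $P$ with multiplicity. By the maximum principle it is nonpositive. Away from its pole $\cG_0$ is smooth up to the boundary, so $\cG_0(p,w)=O(\rho(w))$ when $\rho(p)\geq\delta/2$ and $\rho(w)\leq\delta/4$. Hence $\varphi\leq O(h)$ on $X_{\delta/2}$.

Consider the unramified double cover $\{(p,r):r\in L_p,\ r^2=P(p)\}$ of $X_{\delta/2}$, and on it the holomorphic vector-valued function $v=(s_i/r)_i$. We have
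\[
\|\re v\|^2-\|\im v\|^2\ =\ 1,\qquad\|\re v\|^2+\|\im v\|^2\ =\ \exp\varphi.
\]
Thus $\|\re v\|\geq1$ and $\|\im v\|=O(\sqrt h)$. The interior gradient estimate for harmonic functions holds for Euclidean norms with a constant independent of the dimension. Together with the Cauchy--Riemann equations it gives $\|dv\|=O(\sqrt h)$ over $X_\delta$.

The function $\re v$ is invariant under $(p,r)\mapsto(\sigma p,\sigma r)$. So it descends to a double cover of the connected surface $X_\delta/\sigma$, and it takes opposite values on the two sheets. This cover is nontrivial because $P$ is odd. Fix in advance finitely many smooth loops that generate $\pi_1(X_\delta/\sigma)$. One of them lifts to a path from one sheet to the other, and along this path $\re v$ changes by at least $2$. Therefore $2\leq O(\sqrt h)$.
\end{proof}

\subsection{Even sections of small height}\label{sub:even}

We treat one pair of conjugate zeros at a time. Put $\kappa=2g-1$.

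\begin{lemma}\label{lem:cluster}
There is $M>1$ with the following property. For each $z$ with $\rho(z)>0$ small enough, there are a real rational function $f$ and an effective $\sigma$-invariant divisor $Y$ such that
\[
\dv f=2Y-\kappa(z+\sigma z),\qquad 0\leq f\leq M\ \textrm{ on }X(\R),\qquad|f-1|\leq\tfrac12\ \textrm{ on }X_\delta.
\]
\end{lemma}

\begin{proof}
Cover $X(\R)$ by finitely many real coordinate charts and allow real translations of them. This gives a compact family of coordinates $t$, each defined on a disc $|t|<R$ disjoint from $X_\delta$, with $R$ fixed and $t\circ\sigma=\bar t$. In one of them $z$ and $\sigma z$ are the points $\pm i\tau$, where $0<\tau=O(\rho(z))$. All estimates below are uniform in this family.

For a real holomorphic differential $\omega$ write $\int_0^t\omega=\sum_{j\geq1}c_j(\omega)t^j$. A nonzero $\omega$ has only $2g-2$ zeros. So the map $\omega\mapsto(c_1(\omega),\dots,c_\kappa(\omega))$ is injective, and it has a uniformly bounded left inverse.

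Let $\xi\in\R^\kappa$ lie in the cube $|\xi_j-\kappa\re(i^j)|\leq1$, and let $w_1,\dots,w_\kappa\in\C$ be the numbers whose first $\kappa$ power sums are $\xi_1,\dots,\xi_\kappa$. They are uniformly bounded and are permuted by conjugation. The real linear functional
\[
\omega\ \longmapsto\ \sum_{j>\kappa}c_j(\omega)\,\tau^j\Big(\sum_lw_l^j-\kappa\re(i^j)\Big)
\]
is continuous in $\xi$ and has norm $O(\tau^{\kappa+1})$. Using the left inverse we write it as $\sum_{j\leq\kappa}c_j(\omega)\tau^j\varepsilon_j(\xi)$, with continuous real functions $\varepsilon_j=O(\tau)$. For small $\tau$, Brouwer's theorem gives a point of the cube with $\xi_j=\kappa\re(i^j)-\varepsilon_j(\xi)$ for all $j\leq\kappa$. For this $\xi$ and every $\omega$,
\[
2\sum_l\int_0^{\tau w_l}\omega\ =\ \kappa\int_0^{i\tau}\omega+\kappa\int_0^{-i\tau}\omega.
\]
Let $Y$ be the sum of the points $\tau w_l$. By Abel's theorem $2Y-\kappa(z+\sigma z)$ is the divisor of a function $f$. The divisor is $\sigma$-invariant, so we can take $f$ real.

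This divisor has degree zero and lies in $|t|=O(\tau)$. By \eqref{eq:green}, after multiplying $f$ by a positive constant we have $\log|f|=O(\tau)$ outside the disc $|t|<R/4$, and
\[
|f|\ =\ (1+O(\tau))\,\frac{\prod_l|t-\tau w_l|^2}{|t^2+\tau^2|^\kappa}\qquad\textrm{for }|t|\leq R/2.
\]
Hence $|f|$ is uniformly bounded on $X(\R)$. Moreover, $df/f=O(\tau)$ on the complement of the disc $|t|<R/2$. This complement is connected and meets every component of $X(\R)$. After a change of sign, $f=1+O(\tau)$ there. Finally, $f$ has no real poles and its real zeros have even order, so $f\geq0$ on $X(\R)$.
\end{proof}

Let $s$ be the canonical section of the real line bundle $\cO(Y)$. Then $H_z=s^2/f$ is a nonnegative section of $\cO(Y)^2$ with divisor $\kappa(z+\sigma z)$.

\begin{lemma}\label{lem:pair}
There is an odd integer $k_1$, independent of $z$, such that $H_z^{k_1}$ is a sum of squares.
\end{lemma}

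\begin{proof}
We subtract two squares so that what is left has large height. Fix $p\in X_\delta$ and an integer $n$ with $n\rho(p)\geq C$, where $C$ is the constant of Theorem \ref{thm:main}(1). Put $\alpha=f(p)$, so that $\re\alpha\geq1/2$. Fix an odd $l$ with $(2M+1)^{2n}(1-1/M)^l\leq1$, and consider the real polynomial
\[
w(t)\ =\ \Big(1-\frac t\alpha\Big)^n\Big(1-\frac t{\bar\alpha}\Big)^n\Big(1-\frac tM\Big)^l
\]
of odd degree $k_1=2n+l$. For real $t$ we have $|1-t/\alpha|\geq1$ if $t\leq0$, and $|1-t/\alpha|\leq1$ if $0\leq t\leq1$. With the choice of $l$, this gives $w\geq1$ on $(-\infty,0]$, $0\leq w\leq1$ on $[0,M]$, and $w\leq0$ on $[M,\infty)$. So the polynomial $(1-w(t))/t$ is nonnegative on $\R$. Write it as $r_1(t)^2+r_2(t)^2$ with $\deg r_i\leq(k_1-1)/2$. Then
\[
H_z^{k_1}\ =\ H_z^{k_1}w(f)+\sum_{i=1}^2\Big(s\,H_z^{(k_1-1)/2}\,r_i(f)\Big)^2.
\]
Since $f=s^2/H_z$, the first term and the sections being squared are holomorphic. The first term is nonnegative and vanishes to order at least $n$ at $p$. Its height is therefore at least $C$, and it is a sum of squares by Theorem \ref{thm:main}(1).
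\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Shrink $c$ so that Lemma \ref{lem:cluster} applies whenever $0<\rho(z)<c$. For each nonreal $z_j$ in \eqref{eq:div} let $f_j$ and $Y_j$ be as in that lemma, and put $P_*=P^\kappa\prod f_j$. This is a nonnegative section whose divisor is twice an effective divisor containing $\sum Y_j$. Its germs of square roots form an unramified double cover of $X$.

Over $X_\delta$ the section $P_*$ has a $\sigma$-invariant square root, since $P$ is even and $|f_j-1|\leq1/2$ there. The root extends to $X_0$, because $X_\delta\subset X_0$ is a homotopy equivalence. Near a real point both local square roots of $P_*$ are $\sigma$-invariant, as $P_*$ is nonnegative. So our invariant root agrees with the same local root on both sides of $X(\R)$, and it extends to all of $X$. Thus $P_*$ is the square of a real section. When $h(P)=0$, the same argument applied to $P$ shows that $P$ itself is a square.

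Dividing the square root of $P_*$ by the canonical sections of the bundles $\cO(Y_j)$, we obtain a real holomorphic section $r$ with $P^\kappa=r^2\prod H_{z_j}$. By Lemma \ref{lem:pair}, $P^{\kappa k_1}$ is a sum of squares. We take $k_0=\kappa k_1$.
\end{proof}

\section{Curves of genus one}

In this section $X=\C/\Lambda$ is normalized as in the introduction. We write $[z]$ for a point regarded as a divisor.

\subsection{The boundary of the cone of sums of squares}

The first lemma is the genus one counterpart of Blekherman's description of the strictly positive forms on the boundaries of $\Sigma_{3,6}$ and $\Sigma_{4,4}$ \cite{Ble}. See \cite{BSV} for related arguments on curves.

\begin{lemma}\label{lem:boundary}
Let $P\in H^0(L^2)$ be a sum of squares without real zeros. If $P$ is not a sum of two squares, then it is interior.
\end{lemma}

\begin{proof}
Let $V=H^0(L)$, and let $W\subseteq V$ be the complex span of the $s_i$ in a representation $P=\sum s_i^2$. Then $\dim W\geq3$. The base divisor $B$ of $W$ is $\sigma$-invariant and has no real points, and $\deg L(-B)\geq3$. We claim that the products in $W\cdot V$ span $H^0(L^2(-B))$.

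A general pair $w_1,w_2\in W$ has base divisor $B$ and gives an exact sequence
\[
0\to\cO(B)\to L\oplus L\to L^2(-B)\to0.
\]
If $B\neq0$, then $H^1(\cO(B))=0$ and the claim follows. If $B=0$, then $w_1V+w_2V$ is a hyperplane in $H^0(L^2)$, and we may assume that $Z=\dv w_1$ is reduced. By Riemann--Roch, the restriction of $V$ to $Z$ is a hyperplane whose equation involves every point of $Z$. If $w\in W$ satisfies $wV\subseteq w_1V+w_2V$, then multiplication by $w/w_2$ preserves this hyperplane. So $w/w_2$ is constant on $Z$, and $w$ lies in the span of $w_1,w_2$. As $\dim W\geq3$, the claim follows again.

A supporting functional $\ell$ at $P$ vanishes on $W\cdot V$. Hence it factors through restriction to $B$. The space $V$ maps onto $H^0(L|_B)$, so $q(s)=\ell(s^2)$ is a positive semidefinite form on the real sections of $L|_B$. Since $B$ has no real points, its real coordinate ring contains an element $\iota$ with $\iota^2=-1$. Then $q(\iota s)=-q(s)$, so $q=0$. By Mumford's theorem $\ell=0$.
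\end{proof}

\subsection{Moving the zeros}

The Weierstrass function $\wp$ of $\Lambda$ is real on $X(\R)$ and on $i\R$. The map $t\mapsto\wp(it)$ is injective on $(0,\pi]$ and tends to $-\infty$ at $0$. So it is an increasing bijection onto $(-\infty,\wp(i\pi)]$. The value $\wp(it)$ is taken only at $\pm it$. It follows that $\wp\geq\wp(i\pi)$ on $X(\R)$, with equality only at $i\pi$. Put
\[
Q_0=1,\qquad Q_t\ =\ \frac{\wp-\wp(it)}{1+\wp(i\pi)-\wp(it)}\quad\textrm{for }0<t\leq\pi.
\]
The function $Q_t$ is nonnegative on $X(\R)$ and has divisor $[it]+[-it]-2[0]$. The map $t\mapsto Q_t$ is a homeomorphism of $[0,\pi]$ onto the \emph{line segment} from $Q_0$ to $Q_\pi$.

The next fact is known, see \cite{KS,BBS}. We include its short proof.

\begin{lemma}\label{lem:torsion}
Let $x_1,\dots,x_m\in X(\R)$, where $m=\deg L$, and define $\eta\in X(\R)$ by $\cO(\sum[x_j])\cong L([\eta]-[0])$. There is a nonnegative section of $L^2$ with divisor $2\sum[x_j]$ if and only if $\eta\in\{0,i\pi\}$.
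\end{lemma}

\begin{proof}
Let $s$ be a real rational section of $L$ with divisor $\sum[x_j]-[\eta]+[0]$. If $\eta=0$, take $s^2$. If $\eta\neq0$, a real section with the required divisor exists only when $2\eta=0$, and it is then a real multiple of $(\wp-\wp(\eta))s^2$. This has constant sign exactly when $\eta=i\pi$.
\end{proof}

Let $P$ be a nonnegative section with zeros $x_j\pm i\theta_j$. For $t\in[0,\pi]^m$ define
\begin{align}\label{eq:Pt}
P_t(z)\ =\ P(z)\prod_{j=1}^m\frac{Q_{t_j}(z-x_j)}{Q_{\theta_j}(z-x_j)}.
\end{align}
This is a nonnegative section of $L^2$ with zeros $x_j\pm it_j$, and $P_\theta=P$. When a single coordinate $t_j$ varies, $P_t$ moves monotonically along a line segment. Lemma \ref{lem:torsion}, applied to $P_0$, shows that $\eta=i\phi$, where $\phi=0$ if $P$ is even and $\phi=\pi$ if $P$ is odd.

The section $P_t$ is a sum of two squares exactly when $P_t=uu^\sigma$ for a complex section $u$ of $L$. The divisor of $u$ must contain one point from each pair $x_j\pm it_j$. So by Abel's theorem
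\begin{align}\label{eq:two}
P_t\textrm{ is a sum of two squares}\iff\sum\pm t_j\equiv\phi\pmod{2\pi}\ \textrm{ for some choice of signs}.
\end{align}
Call a vertex $v\in\{0,\pi\}^m$ of the cube \emph{bad} if $\sum v_j\equiv\phi+\pi\pmod{2\pi}$.

\begin{proposition}\label{prop:polytope}
The section $P_t$ is a sum of squares if and only if $\|t-v\|_1\geq\pi$ for every bad vertex $v$.
\end{proposition}

\begin{proof}
Each function $\|t-v\|_1$ is affine on the cube, so these inequalities define a convex polytope $\Pi$.

Let $t\in\Pi$. We show that $P_t$ is a sum of squares by induction on the number of coordinates of $t$ in $(0,\pi)$. If there are none, then $t$ is a vertex that is not bad, and \eqref{eq:two} applies. Otherwise suppose that $0<t_j<\pi$. The line through $t$ in the $j$-th coordinate direction meets $\Pi$ in a segment, and $P_t$ is a convex combination of the sections at its endpoints. Let $t'$ be an endpoint. If $t'_j\in\{0,\pi\}$, the induction hypothesis applies. If not, then $\|t'-v\|_1=\pi$ for some bad $v$. Take $\epsilon_l=1$ when $v_l=0$ and $\epsilon_l=-1$ when $v_l=\pi$. Then
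\[
\sum\epsilon_lt'_l\ =\ \pi+\sum\epsilon_lv_l\ \equiv\ \phi\pmod{2\pi},
\]
and $P_{t'}$ is a sum of two squares by \eqref{eq:two}.

Conversely, suppose that $\|t-v\|_1<\pi$ for a bad $v$. Put $t(\lambda)=v+\lambda(t-v)$, and let $S$ be the closed set of $\lambda\in[0,1]$ for which $P_{t(\lambda)}$ is a sum of squares. Every sum $\sum\pm t_j(\lambda)$ differs by less than $\pi$ from $\sum\pm v_j\equiv\phi+\pi$. So by \eqref{eq:two} no $P_{t(\lambda)}$ is a sum of two squares. All zeros of $P_v$ are real, so in a representation $P_v=\sum s_i^2$ the $s_i$ would be proportional. Hence $0\notin S$.

For $0<\lambda\leq1$, the real zeros of $P_{t(\lambda)}$ form the fixed divisor $2Z$, where $Z=\sum_{t_j=v_j}[x_j+iv_j]$. Regard $P_{t(\lambda)}$ as a section of $L(-Z)^2$. Then it has no real zeros, and whether it is a sum of squares is unchanged. By Lemma \ref{lem:boundary}, $S$ is open in $(0,1]$. Being closed in $[0,1]$ and missing $0$, the set $S$ is empty.
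\end{proof}

\begin{remark}
The inequalities of Proposition \ref{prop:polytope} are familiar in other settings. They describe the side lengths of closed spherical polygons (see \cite{MP}), and they are the cycle conditions for positive semidefinite matrix completion of Barrett, Johnson and Tarazaga \cite{BJT}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Apply Proposition \ref{prop:polytope} with $t=\theta\in[0,\pi/2]^m$. The inequality for a vertex with two or more coordinates equal to $\pi$ holds automatically. If $P$ is odd, the only other bad vertex is $0$, and it gives $h(P)\geq\pi$. If $P$ is even, the other bad vertices have exactly one coordinate equal to $\pi$, and they give $2\theta_j\leq h(P)$.

For odd $k$, the zeros of $P^k$ are those of $P$ repeated $k$ times. So $P^k$ has the same parity as $P$, and its height is $k\,h(P)$. This gives the exponent in (1). In (2) we have $2\theta_j\leq3h(P)$ for all $j$, so $P^3$ is a sum of squares.
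\end{proof}

\subsection{Scheiderer's stability constant}

Let $U$ be the affine curve $y^2+q(x)=0$, where $q$ is a monic, separable, indefinite quartic with smallest and largest real roots $\alpha$ and $\beta$. Then $U=X\setminus\{p,\sigma p\}$ for a curve $X$ of genus one and a nonreal point $p$. Scheiderer \cite{Sch11} defined the \emph{stability constant} $N_U$ as the least $N$ such that $f=(x-\alpha)(\beta-x)$ is a sum of squares of elements of $\R[U]$ with poles of order at most $N$. He showed that it controls the degrees of sums of squares for all nonnegative functions on $U$, and that it can be arbitrarily large.

\begin{corollary}\label{cor:stability}
The stability constant is $N_U=1+\left\lceil\dfrac{\pi}{2\rho(p)}\right\rceil$.
\end{corollary}

\begin{proof}
For $N\geq1$ regard $f$ as a section of $L^2$, where $L=\cO(Np+N\sigma p)$. It has double zeros at the real points $(\alpha,0)$ and $(\beta,0)$, and zeros of order $2N-2$ at $p$ and $\sigma p$. For $N=1$ it is odd, since $f$ is not a square. If $x_p$ is a real point nearest to $p$, then $2[x_p]$ is linearly equivalent to $[p]+[\sigma p]$. So the section is odd for every $N$. By Theorem \ref{thm:elliptic} it is a sum of squares exactly when $(2N-2)\rho(p)\geq\pi$.
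\end{proof}

\section{$n$-variate forms}\label{sec:forms}

Let $X\subset\PP^{n-1}$ be a smooth real plane cubic $F_1=0$, or a smooth intersection $F_1=F_2=0$ of two real quadrics in $\PP^3$, with $X(\R)\neq\emptyset$. Put $d=2\deg F_i$, so that $(n,d)$ is $(3,6)$ or $(4,4)$, and let $L=\cO_X(d/2)$. The curve $X$ has genus one and is projectively normal. Stengle's example \cite{Ste} and the lifts in \cite{Stub} inherit stubbornness from such a curve. We show that finite exponents can be lifted exactly.

\begin{theorem}\label{thm:lift}
Let $G$ be a form of degree $d$ whose restriction to $X$ is strictly positive on $X(\R)$ and odd, of height $h$. Assume that $\pi/h$ is not an odd integer, and let $k$ be the least odd integer greater than $\pi/h$. Then for every large enough $\lambda$, the form $G+\lambda\sum F_i^2$ and all forms sufficiently close to it are nonnegative of exponent $k$.
\end{theorem}

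\begin{proof}
If $k\geq3$, then by Theorem \ref{thm:elliptic} the $(k-2)$-th power of $G+\lambda\sum F_i^2$ is not a sum of squares, even on $X$. This is an open condition. So it suffices to prove that the $k$-th power is an interior sum of squares for large $\lambda$.

By Theorem \ref{thm:elliptic}, a nonnegative section of height at least $\pi$ is a sum of squares, whatever its parity. All real sections near $G^k|_X$ are strictly positive and have height greater than $\pi$. Hence $G^k|_X$ is an interior sum of squares in $H^0(L^{2k})$.

Introduce a variable $u_i$ of degree $d/2$ for each $F_i$, and for $t\in\R$ consider the graded ring
\[
S_t\ =\ \R[X_1,\dots,X_n,u]\big/(F_i-tu_i)_i.
\]
The relations form a regular sequence for every $t$, so the graded pieces of $S_t$ are vector bundles over the $t$-line. Put $|u|^2=\sum u_i^2$. For $t\neq0$ we have $S_t=\R[X_1,\dots,X_n]$ and $G+|u|^2=G+t^{-2}\sum F_i^2$. By Subsection \ref{sub:interior}, it is enough to show that $(G+|u|^2)^k$ is an interior sum of squares in $S_0$.

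The ring $S_0$ is a polynomial ring in $u$ over the homogeneous coordinate ring of $X$. Its pieces of degrees $kd/2$ and $kd$ are $V_0\oplus\dots\oplus V_k$ and $W_0\oplus\dots\oplus W_{2k}$, where
\[
V_j=\bigoplus_{|\alpha|=j}u^\alpha H^0(L^{k-j}),\qquad W_j=\bigoplus_{|\alpha|=j}u^\alpha H^0(L^{2k-j}),
\]
and $V_i\cdot V_j$ spans $W_{i+j}$. As noted in \cite[Sect.~5]{BKR}, the binary form $((a+b)^k-a^k)/b$ is nonnegative, and so it is a sum of squares. Therefore $(G+|u|^2)^k$ is the sum of $G^k$ and a sum of squares.

Let $\ell$ be a supporting functional at $(G+|u|^2)^k$. Then $\ell(G^k)=0$. Since $G^k$ is interior in $W_0$, the functional $\ell$ vanishes on $W_0$. Whenever $\ell$ vanishes on $W_{2j}$, the space $V_j$ lies in the kernel of its bilinear form, and so $\ell$ vanishes on $W_j,\dots,W_{j+k}$. For $j\leq k-2$ this includes $W_{2j+2}$. By induction $\ell$ vanishes on $W_0,\dots,W_{2k-1}$. It follows that $\ell(|u|^{2k})=0$. As $|u|^{2k}$ is a positive combination of the squares of all monomials in $V_k$, the functional $\ell$ also vanishes on $W_{2k}$. Thus $\ell=0$.
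\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Let $X$ and $L$ be as above, so that $m=\deg L$ is $9$ or $8$. Choose real points $x_1,\dots,x_m$ with $\eta=i\pi$. By Lemma \ref{lem:torsion} there is a nonnegative section of $L^2$ with divisor $2\sum[x_j]$. For $0<h<m\pi/2$, formula \eqref{eq:Pt} with all $t_j=h/m$ turns it into a strictly positive odd section of height $h$. By projective normality this is the restriction of a form $G$ of degree $d$. Given an odd $k\geq1$, choose $h$ with $k-2<\pi/h<k$. Theorem \ref{thm:lift} then gives nonempty open sets of ternary sextics and of quaternary quartics of exponent $k$.

For the remaining pairs $(n,d)$ we use two operations from \cite{BKR}. Regarding $P$ as a form in more variables does not change $k(P)$, since the new variables can be set to zero. Multiplying $P$ by $X_1^{2j}$ does not change it either: if $(X_1^{2j}P)^k=\sum H_i^2$, then $X_1^{jk}$ divides every $H_i$. Every pair with $P_{n,d}\neq\Sigma_{n,d}$ is reached in this way from $(3,6)$ or $(4,4)$.
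\end{proof}

\section{Further remarks and questions}

In genus one the best constant in Theorem \ref{thm:main}(1) is $C=\pi$. In higher genus our proof relies on compactness and gives no explicit value. The exact argument does not carry over directly, because a single pair of conjugate zeros can in general no longer be moved within its linear equivalence class.

\begin{problem}
For $g\geq2$, estimate $c$ and $C$ in terms of the hyperbolic geometry of $X$. Can $k_0$ be bounded in terms of $g$ alone, provided $c$ is small enough?
\end{problem}

Our results do not determine the exponent of an arbitrary form in three or more variables. Restriction to smooth curves gives lower bounds through Corollary \ref{cor:main} and Theorem \ref{thm:elliptic}, and Theorem \ref{thm:lift} exhibits open sets of forms on which such a bound is attained. By \cite{Stub}, an infinite exponent of a ternary sextic is always detected on a cubic curve. This suggests a quantitative question.

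\begin{problem}
Is the exponent of a nonnegative ternary sextic bounded by a constant multiple of the supremum of the exponents of its restrictions to real cubic curves?
\end{problem}

\end{document}
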